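\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Wo}{\mathring{W}^1_2}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{A criterion for the Boundary Point Principle for divergence-type equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
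We give a criterion for the Hopf--Oleinik lemma at a boundary point for elliptic and parabolic equations in divergence form. The coefficients are only measurable and satisfy a square Dini condition in the mean at this one point. In the elliptic case the domain enters through a Wiener-type integral. We also remove one of the two conditions on the drift from the parabolic theorem of Apushkinskaya and Nazarov, which answers their question.
\end{abstract}

\section{Introduction}

The Boundary Point Principle (BPP), or the Hopf--Oleinik lemma, says that \textit{a positive supersolution cannot tend to zero at a boundary point faster than linearly}. For uniformly elliptic equations in nondivergence form it needs no regularity of the leading coefficients. For the operator
\begin{equation}\label{L}
\cL u:=-D_i(a^{ij}(x)D_ju)+b^i(x)D_iu
\end{equation}
it can fail in a half-ball with continuous $a^{ij}$ and no drift. The history of the subject is surveyed in \cite{AN22}.

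R.~Finn and D.~Gilbarg \cite{FG57} proved the BPP for (\ref{L}) in the plane, with H\"older continuous $a^{ij}$. D.E.~Apushkinskaya and A.I.~Nazarov \cite{AN19} allowed, in any dimension, Dini continuous $a^{ij}$, a drift from a weighted Kato class, and a domain containing a $\mathcal C^{1,\mathcal D}$-paraboloid. F.~Rend\'on, B.~Sirakov and M.~Soares \cite{RSS23} treated $a^{ij}$ of Dini mean oscillation and $b^i\in L^q$, $q>n$. This was extended in \cite{DJV24} to boundaries whose normal has Dini mean oscillation; for quantitative forms of the BPP see \cite{SS26}. These conditions are only sufficient, and all of them make $a^{ij}$ continuous near the boundary point.

Two other lines of work are close to ours. V.~Kozlov and V.~Maz'ya \cite{KM03} found an asymptotic formula for solutions near a flat boundary when the coefficients are uniformly close to constants, and \cite{K06} treats closeness in an integral sense. The form of our estimates, an exponential of a linear term with a quadratic error, goes back to these papers; for square Dini conditions see also \cite{MM11}. For the Laplacian in a subdomain of a half-space, the BPP is a question about minimal thinness, for which there is a classical Wiener-type test \cite{LF49}, \cite{AE96}.

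For the parabolic operator
\begin{equation}\label{M}
\cM u:=\partial_tu-D_i(a^{ij}(x;t)D_ju)+b^i(x;t)D_iu
\end{equation}
the BPP was proved in \cite{AN19} for Dini continuous $a^{ij}$ under two Kato-type conditions on the drift, one backward and one forward in time. Whether the second one is needed was left open in \cite[Remark 8]{AN19}.

\medskip
Our aim is to replace sufficient conditions by a criterion which requires no continuity. We assume only that the quadratic mean oscillation of $a^{ij}$, and the quadratic mean of $x_nb^i$, are square Dini at one boundary point. Then the BPP holds if a Wiener-type integral converges and an explicit signed integral $\Lambda$ of the coefficients is bounded above. For subdomains of a half-space and form-small drifts the second condition is necessary, and so is the first unless $\Lambda\to-\infty$ (Theorem \ref{main}). Theorem \ref{par} is the parabolic version for a flat boundary. The square Dini condition cannot be relaxed (Theorem \ref{sharp}).

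Kato drifts need not be square integrable, and we treat them by a separate argument. The resulting Theorems \ref{kato} and \ref{pkato} contain the two main theorems of \cite{AN19}, and Theorem \ref{pkato} shows that the forward condition is superfluous.

The proof of the criterion is an iteration of Campanato type. A similar decay of the non-affine part of a solution in terms of the $L^2$-oscillation of $a^{ij}$ was used in \cite{DLM22}.

\subsection{Notation and conventions}

We write $x=(x',x_n)\in\R^n$, $n\ge2$, $e_n=(0,\dots,0,1)$, $\R^n_+=\{x_n>0\}$ and $f_\pm=\max\{\pm f,0\}$. Next, $B_r(x)$ is an open ball and $Q_r(x;t)=B_r(x)\times(t-r^2,t)$. The center is omitted if it is the origin, and $B_r^+$, $Q_r^+$ are the parts where $x_n>0$. Repeated indices are summed.

We set $A=(a^{ij})$ and $\bb=(b^i)$. The operators (\ref{L}), (\ref{M}) without drift are denoted by $\cL_0$, $\cM_0$. A matrix $M$, not necessarily symmetric, is \textit{elliptic} if $M\xi\cdot\xi\ge\nu|\xi|^2$ and $|M\xi|\le\nu^{-1}|\xi|$, where $\nu\in(0,1)$ is fixed. Its symmetric part is $M^{\rm s}$. The matrix $A$ is always measurable and elliptic a.e.

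By $[f]_r$ we denote the square root of the mean of $|f|^2$ over $B_r^+$ (over $Q_r^+$ in Section 3). We often use the inequality $[f]_r\le Cr[Df]_r$ for $f$ vanishing on $x_n=0$, and the Hardy inequality $[f/x_n]_r\le2[Df]_r$ for $f\in\Wo(B_r^+)$. Functions from $\Wo$ are extended by zero.

As in \cite{AN19}, $\sigma\in\mathcal D$ means that $\sigma$ increases, $\sigma(0)=0$, and $\sigma(\tau)/\tau$ decreases and is summable near zero. After averaging over dilations, we may assume that $\sigma$ is smooth for $\tau>0$ and $\tau^2|\sigma''|\le C\sigma$.

Unless otherwise stated, the constants $C$, and those in $O(\cdot)$, depend only on $n$ and $\nu$. Further dependence is shown as in $C(\theta)$.

\section{Elliptic case}

Let $\Omega$ be an arbitrary bounded domain, $0\in\partial\Omega$, and $G=\Omega\cap B_1^+$. We extend $A$ to $\R^n$ in any way that keeps ellipticity. We assume that $\bb\in L^2_{\rm loc}(\Omega)$ and $x_n\bb\in L^2(G)$, and put $\bb=0$ outside $\Omega$. Set
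$$
\pr{\cL v}{\varphi}=\int(ADv\cdot D\varphi+\varphi\,\bb\cdot Dv)\,dx .
$$
The inequality $\cL u\ge0$ means that $\pr{\cL u}{\varphi}\ge0$ for $0\le\varphi\in\mathcal C_0^\infty(\Omega)$.

\begin{definition}
A function $u\in W^1_2(\Omega)$ is \textit{admissible} if $u\ge0$, $u\not\equiv0$ and $\cL u\ge0$. The \textit{BPP holds at the origin} if every admissible $u$ satisfies
$$
\liminf_{r\to0}\,\mathcal U(r)>0,\qquad\text{where}\quad \mathcal U(r)=r^{-n-1}\int_{G\cap B_r}u\,dx .
$$
\end{definition}

The criterion involves three functions of $r\in(0,1]$. Let $M_r$ be the mean value of $A$ over $B_r^+$. Alternatively, one may take for all $M_r$ one fixed elliptic matrix; the results hold for either choice. The first function is
$$
\ep(r)=[A-M_r]_r+[x_n\bb]_r .
$$

Let $H_r$ be the set of $h\in W^1_2(B_r^+)$ such that $\zeta h\in\Wo(G)$ for all $\zeta\in\mathcal C_0^\infty(B_r)$. Such functions vanish on $x_n=0$ and outside $\Omega$. The second function measures the capacity of $B_r^+\setminus\Omega$:
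$$
\kappa(r)=\min\big\{[Dh-e_n]_r:\ h\in H_r,\ 0\le h\le x_n\big\}\le1 .
$$

Finally, for an elliptic matrix $M$ we put
$$
\Theta=\Big(\frac{\nu r^2}4-(M^{\rm s})^{-1}x\cdot x\Big)_+,\quad Z=\int_{\R^n_+}x_n^2\Theta\,dx,\quad
\Psi_{M,r}=\frac{x_n\Theta}{Z},\quad \phi_{M,r}=\frac{x_n\Theta^2}{4Z}.
$$
We consider $\Psi_{M,r}$ and $\phi_{M,r}$ on $\R^n_+$ only. Note that $\Theta=0$ outside $B_{r/2}$ and $\Theta\ge r^2/C$ in $B_{\nu r/4}$. The third function is
\begin{equation}\label{Lam}
\Lambda(r)=\int_r^1\pr{\cL x_n}{\phi_{M_s,s}}\,\frac{ds}s
=\int_r^1\!\!\int_{B_s^+}\big(a^{in}D_i\phi_{M_s,s}+b^n\phi_{M_s,s}\big)\,dx\,\frac{ds}s .
\end{equation}

For the converse statements we need an extra hypothesis: for some $R>0$,
\begin{equation}\label{F}
\Omega\cap B_R\subset\R^n_+,\qquad [\varphi\bb]_R\le\tfrac\nu2\,[D\varphi]_R\quad\text{for all }\varphi\in\Wo(B_R^+).
\end{equation}
The inequality holds if $x_n|\bb|\le\nu/4$ near the origin, or if $\bb\in L^n$ and $n\ge3$.

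\begin{thm}\label{main}
Suppose that
\begin{equation}\label{S}
\int_0^1\ep^2(r)\,\frac{dr}r<\infty .
\end{equation}
Then the BPP holds at the origin provided that
\begin{equation}\label{W}
\int_0^1\kappa^2(r)\,\frac{dr}r<\infty
\end{equation}
and
\begin{equation}\label{B}
\sup_{0<r<1}\Lambda(r)<\infty .
\end{equation}
Conversely, let (\ref{S}) and (\ref{F}) be satisfied. Then the BPP implies (\ref{B}). It also implies (\ref{W}), unless $\Lambda(r)\to-\infty$ as $r\to0$.
\end{thm}

\begin{remark}
Let (\ref{S})--(\ref{B}) hold, and let a nonconstant supersolution $u\in W^1_2(\Omega)$ attain its minimum at the origin and be differentiable there. Since $|B_r^+\setminus\Omega|\le\kappa^2(r)|B_r^+|=o(r^n)$, the theorem applied to $u-u(0)$ gives the usual conclusion $D_nu(0)>0$. See also Remark \ref{point}.
\end{remark}

\begin{remark}\label{explicit}
For $M_r\equiv I$, condition (\ref{S}) reads
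$$
\int_{B_1^+}\big(|A-I|^2+x_n^2|\bb|^2\big)\,\frac{dx}{|x|^n}<\infty .
$$
Let $P=2x_n/(|\mathbb S^{n-1}|\,|x|^n)$ be the Poisson kernel. If $\ep$ is bounded, then up to a bounded term
\begin{equation}\label{LamI}
\Lambda(r)=\int_{B_1^+\setminus B_r}\big((A-I)e_n\cdot DP+b^nP\big)\,dx .
\end{equation}
Indeed, direct integration shows that $P_r=\int_r^\infty\phi_{I,s}\,ds/s$ equals $P$ for $|x|\ge r$. Moreover, $|DP_r|+P_r/x_n\le Cr^{-n}$ and $\Lambda(r)=\pr{\cL x_n}{P_r-P_1}$.
\end{remark}

Theorem \ref{main} follows from two estimates which do not require (\ref{S}).

\begin{thm}\label{two}
Let $\ep(r)\to0$ as $r\to0$.

{\rm(a)} If $\kappa(r)\to0$, then for every admissible $u$ there is $c_u>0$ such that for small $r$
$$
\mathcal U(r)\ge c_u\exp\Big(-\Lambda(r)-C\int_r^1(\ep^2+\kappa^2)\,\frac{ds}s\Big).
$$

{\rm(b)} If (\ref{F}) holds, then there are an admissible $u$ and $C_u>0$ such that for small $r$
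$$
\mathcal U(r)\le C_u\exp\Big(-\Lambda(r)+C\int_r^1\ep^2\,\frac{ds}s-\frac1C\int_r^1\kappa^2\,\frac{ds}s\Big).
$$
\end{thm}

We begin with some simple bounds. In $\pr{\cL x_n}{\varphi}$ one can replace $A$ by $A-M_r$, so the Hardy inequality gives
\begin{equation}\label{Lx}
|\pr{\cL x_n}{\varphi}|\le Cr^n\ep(r)[D\varphi]_r,\qquad\varphi\in\Wo(B_r^+).
\end{equation}
From this and the definitions we get, for $\theta r\le s\le r$,
\begin{equation}\label{slow}
|M_s-M_r|+\ep(s)+|\Lambda(s)-\Lambda(r)|\le C(\theta)\ep(r),\qquad\kappa(s)\le C(\theta)\kappa(r).
\end{equation}

For $v\in W^1_2(B_r^+)$ vanishing on $x_n=0$ we define the \textit{slope} and the \textit{excess}
$$
\lambda(r)=\int v\,\Psi_{M_r,r}\,dx,\qquad X(r)=[Dv-\lambda(r)e_n]_r .
$$
Since $\int x_n\Psi_{M,r}\,dx=1$, we have
\begin{equation}\label{best}
|\lambda(r)-\mu|+X(r)\le C[Dv-\mu e_n]_r\qquad\text{for every }\mu\in\R .
\end{equation}

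We shall compare the scales $r$ and $\theta r$, where $0<\theta\le\nu/32$. The passage to $v(rx)/r$, $A(rx)$, $r\bb(rx)$ reduces this to $r=1$. At this scale we omit the argument of $\ep,\kappa,\lambda,X$, and write
\begin{gather*}
M=M_1,\qquad l=\Lambda(\theta)-\Lambda(1),\qquad\Phi=\int_\theta^1\phi_{M,s}\,\frac{ds}s,\\
\cB(v,\varphi)=\int_{B_1^+}MDv\cdot D\varphi\,dx .
\end{gather*}

\begin{lemma}\label{slope}
We have
$$
|\lambda(\theta)-\lambda-\cB(v,\Phi)|\le C(\theta)\ep X,\qquad|\pr{\cL x_n}{\Phi}-l|\le C(\theta)\ep^2 .
$$
\end{lemma}

\begin{proof}
We have $r\partial_r\Psi_{M,r}=\dv(M^TD\phi_{M,r})$, since both sides are equal to $x_n(\nu r^2/2-(n+4)\Theta)/Z$ where $\Theta>0$. Hence $\int v\,\Psi_{M,\theta}\,dx=\lambda+\cB(v,\Phi)$. Further,
$$
\lambda(\theta)-\int v\,\Psi_{M,\theta}\,dx=\int(v-\lambda x_n)(\Psi_{M_\theta,\theta}-\Psi_{M,\theta})\,dx .
$$
The functions $\Psi_{M,s}$ and $D\phi_{M,s}$ are Lipschitz in $M$, so (\ref{slow}) gives the first estimate. The second one follows from (\ref{Lx}) with $\varphi=\phi_{M_s,s}-\phi_{M,s}$.
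\end{proof}

The next statement is a form of De Giorgi's harmonic approximation lemma.

\begin{lemma}\label{approx}
Let $w\in W^1_2(B_1^+)$ vanish on $x_n=0$, and let
$$
\cR(w)=\sup\big\{|\cB(w,x_n\chi)|:\ \chi\in\mathcal C_0^\infty(B_{\nu/8}),\ |D\chi|\le1\big\}.
$$
Then there is $\mu\in\R$ such that
$$
|\mu|\le C_0[Dw]_1,\qquad[w-\mu x_n]_{2\theta}\le C_0\theta^2[Dw]_1+C(\theta)\cR(w),
$$
where $C_0=C_0(n,\nu)$.
\end{lemma}

\begin{proof}
If $\cR(w)=0$ and $[Dw]_1\le1$, then $w$ solves an equation with constant coefficients in $B^+_{\nu/8}$. By boundary regularity we can fix $C_0$ so that $\mu=D_nw(0)$ satisfies $|\mu|\le C_0$ and $[w-\mu x_n]_{2\theta}\le C_0\theta^2/2$.

If the lemma fails for this $C_0$ and some $\theta$, there are elliptic matrices and functions $w_j$ with $[Dw_j]_1=1$ and $[w_j-\mu x_n]_{2\theta}>C_0\theta^2+j\cR(w_j)$ for all $|\mu|\le C_0$. In particular, $\cR(w_j)\to0$. Along a subsequence the matrices converge, and $w_j\to w$ weakly in $W^1_2$ and strongly in $L^2$. Then $\cR(w)=0$, which contradicts the choice of $C_0$.
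\end{proof}

\begin{lemma}\label{seq}
For every $K\ge1$ there is $\delta_*>0$ with the following property. Let $\lambda_0>0$, $E_0\le K\lambda_0$, and for all $k\ge0$ let $E_k\ge0$, $0\le\delta_k\le\delta_*$, $|l_k|\le K\delta_k$,
$$
E_{k+1}\le\tfrac14E_k+K\delta_k|\lambda_k|,\qquad|\lambda_{k+1}-(1-l_k)\lambda_k|\le K\delta_k(E_k+\delta_k|\lambda_k|).
$$
Then $\lambda_k>0$, $E_k\le K\lambda_k$, and
$$
\Big|\log\frac{\lambda_k}{\lambda_0}+\sum_{j<k}l_j\Big|\le C(K)\Big(1+\sum_{j<k}\delta_j^2\Big).
$$
If $\delta_k\to0$, then $E_k/\lambda_k\to0$.
\end{lemma}

\begin{proof}
Put $Y_k=E_k/\lambda_k$. If $\lambda_k>0$, $Y_k\le K$ and $\delta_*$ is small, then $|\lambda_{k+1}/\lambda_k-1|\le1/2$ and $Y_{k+1}\le Y_k/2+2K\delta_k\le K$. By induction this holds for all $k$. The recursion for $Y_k$ gives the last assertion and the bound $\sum_{j<k}Y_j^2\le C(K)(1+\sum_{j<k}\delta_j^2)$. It remains to sum the inequalities $|\log(\lambda_{j+1}/\lambda_j)+l_j|\le C(K)(\delta_j^2+Y_j^2)$.
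\end{proof}

Our assumptions do not make $\cL$ coercive. We therefore construct the barrier for $\cL+c$, where $c=|\bb|^2/\nu$. Nonnegative supersolutions of $\cL$ remain supersolutions, and the error caused by $c$ is quadratic. Set
$$
\fa(v,\varphi)=\pr{\cL v}{\varphi}+\int cv\varphi\,dx,\qquad\cV_r=\{\varphi\in\Wo(G\cap B_r):\ \varphi\bb\in L^2\}.
$$
The form $\fa$ is bounded on the Hilbert space $\cV_r$, and
\begin{equation}\label{coer}
\fa(\varphi,\varphi)\ge\frac\nu2\int\big(|D\varphi|^2+|\varphi\bb|^2\big)\,dx .
\end{equation}
If $h\in H_1$ and $0\le h\le x_n$, then writing $Dh=e_n+(Dh-e_n)$ and using (\ref{Lx}) we get
\begin{equation}\label{ah}
|\fa(h,\varphi)|\le C\big(\ep+[Dh-e_n]_1\big)\big([D\varphi]_1+[\varphi\bb]_1\big),\qquad\varphi\in\cV_1 .
\end{equation}
Put $\delta(r)=\ep(r)+\kappa(r)$ and $E(r)=X(r)+[v\bb]_r$.

\begin{lemma}\label{step}
There are $\theta,\delta_0>0$, depending on $n$ and $\nu$, with the following property. Let $v\in H_1$, $v\bb\in L^2(B_1^+)$, and $\fa(v,\varphi)=0$ for all $\varphi\in\cV_1$. If $\delta\le\delta_0$, then
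\begin{equation}\label{rec}
E(\theta)\le\tfrac14E+C\delta|\lambda|,\qquad|\lambda(\theta)-(1-l)\lambda|\le C\delta(E+\delta|\lambda|).
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be the minimizer in the definition of $\kappa(1)$, and let $w=v-\lambda x_n$. Take a Lipschitz function $\chi$ with compact support in $B_1$ and $|D\chi|\le1$. Then $h\chi\in\cV_1$, so
$$
\pr{\cL w}{h\chi}+\lambda\pr{\cL x_n}{h\chi}+\int cvh\chi\,dx=0 .
$$
We have $[D(h\chi-x_n\chi)]_1\le C\kappa$ and $[h\bb]_1\le\ep$, while $D(x_n\chi)$ is bounded. Hence the first term is $\cB(w,x_n\chi)+O(\delta X)$. By (\ref{Lx}), the second one is $\lambda\pr{\cL x_n}{x_n\chi}+O(|\lambda|\ep\kappa)$. The third one is $O(\ep[v\bb]_1)$. Thus
\begin{equation}\label{key}
|\cB(w,x_n\chi)+\lambda\pr{\cL x_n}{x_n\chi}|\le C\delta(E+\delta|\lambda|).
\end{equation}
Take $x_n\chi$ proportional to $\Phi$. Since $\cB(x_n,\Phi)=0$, Lemma \ref{slope} gives the second inequality in (\ref{rec}), with a constant depending on $\theta$. Also, (\ref{key}) and (\ref{Lx}) show that $\cR(w)\le C\delta(E+|\lambda|)$.

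Next, let $\mu\in\R$ and $z=v-\mu h$. Let $\zeta\in\mathcal C_0^\infty(B_{2\theta})$ be a cut-off function with $\zeta=1$ in $B_\theta$ and $|D\zeta|\le2/\theta$. By the Cauchy inequality,
$$
\frac\nu4\int\zeta^2\big(|Dz|^2+|z\bb|^2\big)dx-C\int|D\zeta|^2z^2dx\le\fa(z,\zeta^2z)=-\mu\,\fa(h,\zeta^2z).
$$
Now (\ref{ah}) gives $[Dz]_\theta+[z\bb]_\theta\le C\theta^{-1}[z]_{2\theta}+C(\theta)\delta|\mu|$. By the choice of $h$ and (\ref{best}),
\begin{equation}\label{cacc}
E(\theta)\le C\theta^{-1}[v-\mu x_n]_{2\theta}+C(\theta)\delta|\mu| .
\end{equation}
Choosing $\mu-\lambda$ by Lemma \ref{approx} applied to $w$, we obtain
$$
E(\theta)\le C\theta E+C(\theta)\delta(E+|\lambda|).
$$
It remains to fix $\theta$ with $C\theta\le1/8$, and then $\delta_0$ with $C(\theta)\delta_0\le1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(a)]
The inequality $\pr{\cL u}{\varphi}\ge0$ holds for all nonnegative $\varphi\in\Wo(\Omega)$ with $\varphi\bb\in L^2$. For bounded $\varphi$ with compact support this follows by mollification. In general, one approximates $\varphi$ by $\min\{\varphi,(\varphi_j)_+\}$, where $\varphi_j\in\mathcal C_0^\infty(\Omega)$ tend to $\varphi$ in $W^1_2$.

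For such a $\varphi$, assumed bounded, and $\tau>0$, Moser's test function $\varphi^2/(u+\tau)$ gives
\begin{equation}\label{log}
\int\varphi^2|D\log(u+\tau)|^2dx\le C\int\big(|D\varphi|^2+|\varphi\bb|^2\big)dx .
\end{equation}
Let $\tau\to0$. By the Poincar\'e inequality, in each ball compactly contained in $\Omega$ either $u=0$ a.e.\ or $u>0$ a.e. Hence $u>0$ a.e.\ in $\Omega$.

Let $R$ be small. Let $h$ be the minimizer for $\kappa(2R)$, multiplied by a cut-off function from $\mathcal C_0^\infty(B_{2R})$ equal to $1$ in $B_R$. By (\ref{log}), $hDu/u\in L^2(G)$. The function $g=\min\{Nu,h\}$ belongs to $\Wo(G)$, and
$$
\int|Dg-Dh|^2dx\le2\int_{G\cap\{Nu<h\}}\Big(\frac{h^2|Du|^2}{u^2}+|Dh|^2\Big)dx\to0\qquad\text{as }N\to\infty .
$$
Fix $N$ such that $[Dg-e_n]_R\le C\kappa(2R)+R$. By the Lax--Milgram lemma there is $v\in g+\cV_R$ with $\fa(v,\varphi)=0$ for all $\varphi\in\cV_R$. By (\ref{coer}) and (\ref{ah}) for $g$,
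\begin{equation}\label{start}
[Dv-e_n]_R+[v\bb]_R\le C(\delta(2R)+R).
\end{equation}
In $G\cap B_R$ the function $z=(v-Nu)_+$ satisfies $z\le(v-g)_+$. Therefore $z\in\cV_R$, and $\fa(z,z)\le\fa(v,z)-N\pr{\cL u}{z}\le0$. Hence $v\le Nu$ in $G\cap B_R$.

Put $r_k=\theta^kR$. For small $R$, (\ref{start}) and (\ref{best}) give $E(R)\le1/2\le\lambda(R)$. By Lemma \ref{step}, we can apply Lemma \ref{seq} to $\lambda(r_k)$, $E(r_k)$, $\delta(r_k)$ and $l_k=\Lambda(r_{k+1})-\Lambda(r_k)$. Thus
$$
CN\,\mathcal U(r_k)\ge\lambda(r_k)\ge\frac1C\exp\Big(\Lambda(R)-\Lambda(r_k)-C\sum_{j<k}\delta^2(r_j)\Big).
$$
By (\ref{slow}) the sum is at most $C\int_{r_k}^1\delta^2\,ds/s$, and the estimate extends to $r\in[r_k,r_{k-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(b)]
Decrease $R$ in (\ref{F}) so that $R<1$ and $\Omega\not\subset\overline B_R$. Let $\xi$ be smooth, $0\le\xi\le1$, $\xi=0$ in $B_{R/2}$ and $\xi=1$ outside $B_{3R/4}$. By (\ref{F}) the form of $\cL$ is bounded and coercive on $\Wo(\Omega\cap B_R)$. So there is $u\in\xi+\Wo(\Omega\cap B_R)$ with $\cL u=0$ in $\Omega\cap B_R$. Testing with $u_-$ and $(u-1)_+$ gives $0\le u\le1$.

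For $0\le\varphi\in\mathcal C_0^\infty(\Omega)$, test the equation with $\varphi\min\{(1-u)/\tau,1\}$, drop the term containing $ADu\cdot Du$, and let $\tau\to0$. This gives $\pr{\cL u}{\varphi}\ge0$, so $u$ is admissible. Moreover, $u\in H_{R/2}$. For a Lipschitz $\chi\ge0$ with compact support in $B_{R/2}$ we have
\begin{equation}\label{sub}
\pr{\cL u}{u\chi}=0,\qquad\pr{\cL u}{x_n\chi}\le0 .
\end{equation}
The inequality is obtained in the same way from the test function $x_n\chi\min\{u/\tau,1\}$.

Rescale a small radius to $1$. Let $\lambda\ge0$ and $X$ be the slope and the excess of $u$, and put
$$
w=u-\lambda x_n,\qquad m=-\pr{\cL u}{\Phi}\ge0 .
$$
Since $\Phi\ge x_n/C$ in $B^+_{\nu/8}$, (\ref{sub}) gives
\begin{equation}\label{mass}
|\pr{\cL u}{x_n\chi}|\le Cm\sup|\chi|,\qquad\chi\in\mathcal C_0^\infty(B_{\nu/8}).
\end{equation}
For $\chi$ as in (\ref{key}) we have
$$
\pr{\cL u}{x_n\chi}=\cB(w,x_n\chi)+\lambda\pr{\cL x_n}{x_n\chi}+O(\ep X).
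$$
Hence $\cR(w)\le C(m+\ep\lambda+\ep X)$. Also, by Lemma \ref{slope}, the number $p=\lambda(\theta)+m$ satisfies
\begin{equation}\label{p}
|p-(1-l)\lambda|\le C(\theta)(\ep X+\ep^2\lambda),\qquad0\le m\le p .
\end{equation}

Let $z=u-\mu x_n$, and let $\zeta$ be as in Lemma \ref{step}. By (\ref{sub}), (\ref{mass}) and (\ref{Lx}),
$$
\pr{\cL z}{\zeta^2z}=-\mu\pr{\cL u}{\zeta^2x_n}-\mu\pr{\cL x_n}{\zeta^2z}\le C|\mu|\big(m+\ep[D(\zeta^2z)]_1\big).
$$
By (\ref{F}) the left-hand side is at least $\frac\nu4\int\zeta^2|Dz|^2-C\int|D\zeta|^2z^2$. Thus
$$
X(\theta)\le C\theta^{-1}[z]_{2\theta}+C(\theta)\big(\sqrt{|\mu|m}+\ep|\mu|\big).
$$
Choose $\mu-\lambda$ by Lemma \ref{approx}. Since $|\mu|\le\lambda+CX$, the Cauchy inequality gives
$$
X(\theta)\le C\theta X+C(\theta)\big(m+\sqrt{\lambda m}+\ep\lambda+\ep X\big).
$$
Fix $\theta$ with $C\theta\le1/4$, and let $\ep$ be small. By (\ref{p}), $\lambda/2-C\ep X\le p\le2\lambda+C\ep X$. As $m^2\le mp$, we get $m^2\le4\lambda m+C\ep^2X^2$. So, with some $C_1\ge1$,
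$$
X^2(\theta)\le\tfrac14X^2+C_1(\lambda m+\ep^2\lambda^2).
$$
Using (\ref{p}) again, we have
$$
\lambda^2(\theta)\le p^2-pm\le(1-2l+C\ep^2)\lambda^2-\tfrac12\lambda m+C\ep\lambda X+C\ep^2X^2 .
$$
Put $\beta=1/(2C_1)$ and $J(r)=\lambda^2(r)+\beta X^2(r)$. In the sum the terms with $m$ cancel, and for small $\ep$
$$
J(\theta)\le(1-2l+C\ep^2)\lambda^2+\tfrac12\beta X^2 .
$$
If $\lambda>0$, then $\min\{u/\lambda,x_n\}$ competes in the definition of $\kappa$. So $X\ge\kappa\lambda$, and $\frac12X^2\le\frac23X^2-\frac16\kappa^2\lambda^2$. Consequently,
$$
J(\theta)\le\big(1-2l+C\ep^2-\tfrac16\beta\kappa^2\big)J(1),
$$
because the factor is at least $2/3$. We iterate this along $r_k=\theta^kr_0$, using $1+t\le e^t$. Since $\mathcal U^2(r)\le CJ(r_k)$ for $r_{k+1}\le r\le r_k$, the assertion follows from (\ref{slow}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{slow}), condition (\ref{S}) implies $\ep\to0$, and (\ref{W}) implies $\kappa\to0$. So part (a) gives sufficiency. Under (\ref{S}) and (\ref{F}), part (b) shows that the BPP forces $\Lambda(r)+C^{-1}\int_r^1\kappa^2\,ds/s$ to be bounded above. This gives both converse statements.
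\end{proof}

\begin{remark}\label{point}
Condition (\ref{W}) allows $\partial\Omega$ to meet the $x_n$-axis infinitely often, which is why we state the BPP in the mean. Suppose, in addition to (\ref{S})--(\ref{B}), that for some $a>0$ the balls $B_{as}(se_n)$ with small $s$ lie in $\Omega$, and that the weak Harnack inequality holds in them uniformly. For the latter it suffices that $\bb\in L^q$, $q>n$, or that $|x||\bb|$ is bounded there. By the last assertion of Lemma \ref{seq}, $Nu\ge\lambda(r_k)x_n/2$ in $B^+_{r_k}$ outside a set of measure $o(r_k^n)$. Hence $\liminf_{s\to0}u(se_n)/s>0$ for the lower semicontinuous representative of $u$.
\end{remark}

\begin{remark}
If $\Lambda\to-\infty$ and (\ref{W}) fails, the coefficients and the domain work against each other. In this case we have no exact criterion, only the bounds of Theorem \ref{two}.
\end{remark}

We turn to Kato drifts. In the next theorem $\bb$ need not be square integrable, and $d(y)=\dist(y,\partial\Omega)$. We say that $A$ has \textit{Dini mean oscillation} in $\Omega$ if its mean oscillation over $\Omega\cap B_r(y)$, maximized over $y\in\overline\Omega$, is summable near zero with respect to $dr/r$. For Dini continuous $A$ the statement is \cite[Theorem 2.1]{AN19}.

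\begin{thm}\label{kato}
Let $\Omega$ contain, near the origin, the paraboloid $x_n>|x'|\sigma(|x'|)$ with $\sigma\in\mathcal D$. Let $A$ have Dini mean oscillation in $\Omega$, and let
$$
\omega(r):=\sup_{x\in\Omega}\int_{\Omega\cap B_r(x)}\frac{|\bb(y)|}{|x-y|^{n-1}}\cdot\frac{d(y)}{d(y)+|x-y|}\,dy\to0\qquad\text{as }r\to0 .
$$
If a nonconstant $u\in\mathcal C^1(\overline\Omega)$ satisfies $\cL u\ge0$ and attains its minimum at the origin, then $D_nu(0)>0$.
\end{thm}

\begin{proof}
Flattening the paraboloid is a $\mathcal C^{1,\mathcal D}$ change of variables and preserves the hypotheses on $A$ and $\bb$. So we assume that $B_R^+\subset\Omega$ and $u(0)=0$. In this proof constants may depend on the mean oscillation of $A$.

Let $B=B_\rho(x^0)\subset\Omega$ be a small ball and $\cA=B\setminus\overline B_{\rho/2}(x^0)$. We use the local $\mathcal C^1$-estimates of \cite[Theorem 1.3 and Section 2]{DEK18}. They bound the maximum and the modulus of continuity of the gradient of a solution of $\cL_0z=0$ by its $L^2$-norm on a larger set. They hold in the interior and up to a smooth part of the boundary where $z$ is constant, and apply to the adjoint operator as well.

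Let $\mathcal G$ be the Green function of $\cL_0$ in $\cA$. The kernel $D_xD_y\mathcal G$ defines a bounded operator in $L^2$. Applying the local estimate in $x$ and then in $y$, we get $|D_xD_y\mathcal G|\le C|x-y|^{-n}$. We integrate this in $y$ up to $\partial\cA$, either along the ray going away from $x$ or along the shortest segment, and obtain
$$
|D_x\mathcal G(x,y)|\le C\min\big\{|x-y|^{1-n},\ d(y)|x-y|^{-n}\big\}.
$$
Hence the Green potentials of $\min\{|\bb|,j\}$ converge to a Lipschitz function $W$ with $\cL_0W=|\bb|$, $W|_{\partial\cA}=0$ and $|DW|\le C\omega(2\rho)$.

Let $\cL_0z=0$ in $\cA$, with $z=1$ on the inner sphere and $z=0$ on $\partial B$. After rescaling these functions are precompact in $\mathcal C^1$, and their limits as $\rho\to0$ solve equations with constant coefficients. By the classical BPP, for small $\rho$ we have $|Dz|\le C_1/\rho$ and $z\ge\dist(x,\partial B)/(C_1\rho)$. So for small $\rho$ the function $v=z-2C_1W/\rho$ satisfies
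$$
\cL_0v=-\frac{2C_1}\rho|\bb|,\qquad|Dv|\le\frac{3C_1}{2\rho},\qquad v\ge\frac{\dist(x,\partial B)}{2C_1\rho}.
$$

Suppose that $u>0$ in $B$, and normalize $u$ so that $u\ge1$ on the inner sphere. We claim that $u\ge v$ in $\cA$. Otherwise $u-v$ has a negative interior minimum. At any minimum point $|Du|\le3C_1/(2\rho)$. Since $Du$ is continuous, near this point
$$
\cL_0(u-v)\ge(2C_1/\rho-|Du|)\,|\bb|\ge0 .
$$
By the strong maximum principle for $\cL_0$, the set of minimum points is open. It is also compact, a contradiction.

Thus $u$ has a positive inner normal derivative at each of its zeros on $\partial B$. If $u$ vanished somewhere in $\Omega$, we could choose $B\subset\{u>0\}$ with an interior zero on $\partial B$, where $Du=0$. Hence $u>0$ in $\Omega$, and it remains to take $B=B_\rho(\rho e_n)$.
\end{proof}

\section{Parabolic case}

We first consider $\cM$ in $Q_1^+$, assuming that $x_n\bb\in L^2(Q_1^+)$. Curved boundaries are discussed in Section 4. The matrices $M_r$ and the function $\ep$ are defined as before, with $Q_r^+$ in place of $B_r^+$. For an elliptic matrix $M=(m^{ij})$ and $t<0$ put
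$$
K_M(x;t)=\frac{x_n}{m^{nn}|t|}\cdot\frac{1}{(4\pi|t|)^{n/2}\sqrt{\det M^{\rm s}}}\,\exp\Big(-\frac{(M^{\rm s})^{-1}x\cdot x}{4|t|}\Big).
$$
Then $(\partial_t+m^{ij}D_iD_j)K_M=0$. Fix $\eta\in\mathcal C_0^\infty(B_{1/2}\times(-\frac14,\frac14))$ equal to $1$ near the origin, and let $\eta_r=\eta(x/r;t/r^2)$. In this section
\begin{gather*}
\phi_{M,r}=K_M\,r\partial_r\eta_r,\qquad\Psi_{M,r}=(\partial_t+m^{ij}D_iD_j)(K_M\eta_r),\\
\Lambda(r)=\int_r^1\!\!\int_{Q_s^+}\big(a^{in}D_i\phi_{M_s,s}+b^n\phi_{M_s,s}\big)\,dxdt\,\frac{ds}s .
\end{gather*}
We now call $u$ \textit{admissible} if, in some $Q_R^+$, it is continuous and positive, $u,Du\in L^2$, and $\cM u\ge0$ in the weak sense.

\begin{thm}\label{par}
Let (\ref{S}) hold. If $\sup\Lambda<\infty$, then every admissible $u$ satisfies
\begin{equation}\label{pbpp}
\liminf_{r\to0}\,r^{-n-3}\int_{Q_r^+}u\,dxdt>0 .
\end{equation}
If $\sup\Lambda=\infty$ and $x_n|\bb|\le\nu/4$ near the origin, then (\ref{pbpp}) fails for an admissible solution vanishing on $x_n=0$.
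\end{thm}

\begin{remark}
If $u$ and $Du$ are continuous in $\overline{Q_R^+}$ and $u(0;0)=0$, then (\ref{pbpp}) implies $D_nu(0;0)>0$. Indeed, otherwise $Du(0;0)=0$. Test $\cM u\ge0$ with $\psi_r=r^{-n}\psi(x/r)$, where $0\le\psi\in\mathcal C_0^\infty(B_1^+)$ and $\int\psi=1$. For $-r^2<t<0$ we get $\int u(x;t)\psi_r\,dx\le\int u(x;0)\psi_r\,dx+o(r)=o(r)$. Hence $u=o(r)$ in $Q_r^+$, contrary to (\ref{pbpp}).
\end{remark}

For $v$ with $v,Dv\in L^2(Q_r^+)$ vanishing on $x_n=0$, the slope and the excess are defined as before, with integration in $x$ and $t$. The pairing $\pr{\cL x_n}{\varphi}$ is also integrated in $t$.

\begin{lemma}\label{plem}
Relations (\ref{Lx})--(\ref{best}) and Lemmas \ref{slope}, \ref{approx} remain true with cylinders in place of balls, with $r^{n+2}$ in (\ref{Lx}), and with
$$
\cB(v,\varphi)=\int_{Q_1^+}(MDv\cdot D\varphi-v\,\partial_t\varphi)\,dxdt .
$$
\end{lemma}

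\begin{proof}
The functions $\Psi_{M,r}$ and $\phi_{M,r}/x_n$ vanish near the origin. So they are smooth in $(x;t)$ and in $M$, and vanish for $t=0$. Integration by parts gives
$$
\int x_n\Psi_{M,r}\,dxdt=\lim_{t\to-0}\int_{\R^n_+}x_nK_M\eta_r\,dx=1 .
$$
Also $r\partial_r\Psi_{M,r}=(\partial_t+m^{ij}D_iD_j)\phi_{M,r}$. With these facts the proofs are the same, except for the compactness of $w_j$ in $L^2(Q^+_{\nu/8})$.

To prove it, take $x_n\chi=\psi(x)\xi(t)$ in the definition of $\cR$. This shows that for each $\psi\in\mathcal C_0^\infty(B^+_{\nu/8})$ the functions $t\mapsto\int w_j\psi\,dx$ have uniformly bounded variation. Being bounded in $L^2$, they are precompact there. By the Rellich theorem, for every $\tau>0$ there are finitely many such $\psi_i$ with
$$
\int w^2dx\le\tau\int|Dw|^2dx+\sum_i\Big(\int w\psi_i\,dx\Big)^2,\qquad w\in W^1_2(B^+_{\nu/8}).
$$
We apply this to $w_j-w_k$ and integrate in $t$.
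\end{proof}

\begin{proof}[Proof of Theorem \ref{par}]
Put $c=|\bb|^2/\nu$ for the first assertion and $c=0$ for the second. In the latter case the Hardy inequality gives the form bound from (\ref{F}) for each $t$, and it replaces (\ref{coer}).

\textit{Step 1: the barrier.} Fix $0\le g_0\in\mathcal C_0^\infty(B_1^+)$, $g_0\not\equiv0$, and let $R$ be small. Let $g$ solve $\partial_tg=\dv(M_RDg)$ in $Q_R^+$ with zero lateral data and $g(x;-R^2)=Rg_0(x/R)$. The function $\dist(x,\partial B_R^+)$ is concave, so $0\le g\le C\dist(x,\partial B_R^+)\le Cx_n$. Comparing $g$ with its translates, we get $|Dg|\le C$. By the equation, $\int g\Psi_{M_R,r}$ does not depend on $r\le R$. Letting $r\to0$ and using the classical BPP, we obtain
$$
\int g\,\Psi_{M_R,R}\,dxdt=D_ng(0;0)\ge1/C .
$$

Replace $\bb$ and $c$ by zero where $|\bb|>j$, and call the results $\bb_j$, $c_j$. Let $v_j$ solve $\cM_0v_j+\bb_j\cdot Dv_j+c_jv_j=0$ with the same data as $g$. Then $0\le v_j\le CR$. Testing with $w_j=v_j-g$ and using the Hardy inequality, we get
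\begin{multline*}
\int_{B_R^+}w_j^2(x;t)\,dx+\int_{-R^2}^t\int_{B_R^+}\big(|Dw_j|^2+|w_j\bb_j|^2\big)\,dxds\\
\le C\int_{-R^2}^t\int_{B_R^+}\big(|A-M_R|+x_n|\bb|\big)^2dxds .
\end{multline*}
A weak limit $v$ of $v_j$ is a bounded nonnegative solution of $\cM v+cv=0$ with zero lateral data. It takes its initial data in $L^2$, and $[Dv-Dg]_R+[v\bb]_R\le C\ep(R)$. Hence $\lambda(R)\ge1/C$ and $E(R)\le C$ for small $R$.

\textit{Step 2: comparison.} We use the following standard fact. Let $\partial_tz\le\dv\mathbf f+f$, where $z,Dz,\mathbf f\in L^2$, $f\in L^1_{\rm loc}$, and $z_+$ is bounded. If $\zeta$ is smooth, $\zeta z_+$ vanishes on the lateral surface and $f\zeta^2z_+\in L^1$, then the energy inequality with the test function $\zeta^2z_+$ is valid. To see this, one cuts off near the lateral surface, uses Steklov averages, and removes the cut-off by the Hardy inequality.

Let $c=|\bb|^2/\nu$, and let $u$ be admissible in $Q^+_{2R}$. Choose $N$ with $Nu\ge g$ at $t=-R^2$. The function $z=v-Nu$ satisfies $\cM z+cv\le0$ and $z_+\le v$. By the above fact and (\ref{coer}), $\int z_+^2\,dx$ does not increase in $t$. It tends to zero as $t\to-R^2$. Hence $v\le Nu$.

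\textit{Step 3: iteration.} Rescale $r\le R$ to $1$. Since $x_n(\bb\cdot Dv+cv)\in L^1$, the equation for $v$ can be tested with $x_n\chi$ for any smooth $\chi$ vanishing on $\partial Q_1$. This gives (\ref{key}), with $h=x_n$ and $\delta=\ep$. Next, $z=v-\mu x_n$ satisfies
$$
\cM z+cz=\mu\big(\dv((A-M)e_n)-b^n-cx_n\big).
$$
We apply the fact from Step 2 to $z$ and $-z$, with a cut-off function for $Q_\theta\subset Q_{2\theta}$, and add the results. Estimating the right-hand side as in (\ref{ah}), we get (\ref{cacc}).

By Lemma \ref{plem}, inequalities (\ref{rec}) follow from (\ref{key}) and (\ref{cacc}) as before. Let $r_k=\theta^kR$. Lemma \ref{seq} and (\ref{S}) show that $E(r_k)\le C\lambda(r_k)$, and that $\lambda(r_k)e^{\Lambda(r_k)}$ lies between two positive constants. Since
$$
\frac{\lambda(r_k)}C\le r_k^{-n-3}\int_{Q^+_{r_k}}v\,dxdt\le C[Dv]_{r_k}\le C\lambda(r_k),
$$
the function $v$ satisfies (\ref{pbpp}) if and only if $\sup\Lambda<\infty$. The first assertion now follows from Step 2. In the second one $\bb$ is locally bounded, so $v$ is continuous and positive by the Harnack inequality \cite{T68}. It is the required solution.
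\end{proof}

We pass to the setting of \cite[Section 3]{AN19}. Let $Q\subset\R^{n+1}$ be a bounded domain with parabolic boundary $\partial'Q$. Suppose that near the origin $Q\cap\{t<0\}$ is given by $x_n>F(x';t)$, where $F\in\mathcal C^1$, $F(0;0)=0$, and
\begin{equation}\label{parab}
F(x';t)\le\mathcal P(x';t):=\varrho\,\sigma(\varrho),\qquad\varrho=\sqrt{|x'|^2-t},\quad\sigma\in\mathcal D .
\end{equation}
Let $A$ have the modulus of continuity $\sigma$ in the parabolic metric. Then the Green function $\Gamma$ of $\cM_0$ in a small cylinder satisfies
\begin{equation}\label{green}
|D_x\Gamma(x,y;t,s)|\le C(\sigma)\,k(x-y;t-s),\qquad k(x;t)=t^{-\frac{n+1}2}e^{-\gamma|x|^2/t},
\end{equation}
see \cite[Theorem 2.6]{CKP12}. We take the same $\gamma=\gamma(n,\nu,\sigma)>0$ as in \cite{AN19}. Put $d_p(x;t)=\sup\{\rho:Q_\rho(x;t)\cap\partial'Q=\emptyset\}$ and
$$
\omega_p^-(r)=\sup_{(x;t)\in Q}\int_{Q\cap Q_r(x;t)}\frac{|\bb(y;s)|\,k(x-y;t-s)\,d_p(y;s)}{d_p(y;s)+\sqrt{|x-y|^2+t-s}}\,dyds .
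$$
A curve is \textit{rising} if $t$ strictly increases along it. The \textit{dependence set} of the origin consists of the points of $\overline Q$ from which it can be reached by a rising curve lying, apart from its ends, in $Q$.

Theorem 3.1 of \cite{AN19} requires that both $\omega_p^-$ and its time-reversed analogue $\omega_p^+$ tend to zero. Only the first condition is needed.

\begin{thm}\label{pkato}
Let $Q$ and $A$ be as above, and let $\omega_p^-(r)\to0$ as $r\to0$. Let $u,Du\in\mathcal C(\overline Q)$ and $\cM u\ge0$. If $u$ attains its minimum at the origin and is nonconstant on its dependence set, then $D_nu(0;0)>0$.
\end{thm}

The new ingredient is the strong maximum principle. Fix a smooth $\varphi$ with $0\le\varphi\le1$, $\varphi=1$ in $B_{1/2}$ and $\varphi=0$ outside $B_{3/4}$. By the \textit{standard data} in $Q_\rho(y;s)$ we mean zero lateral values and the initial values $\varphi((x-y)/\rho)$.

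\begin{lemma}\label{smp}
Let $\omega_p^-(r)\to0$. Let $w$ and $Dw$ be continuous in an open set $\mathcal E\subset Q$, let $\cM w\ge0$ there, and let $w\ge0$ in $\mathcal E\cap\{t\le T\}$. If $w$ is positive at the beginning of a rising curve in $\mathcal E\cap\{t\le T\}$, then it is positive at its end.
\end{lemma}

\begin{proof}
We work at times $t\le T$ in a fixed compact neighborhood of the curve in $\mathcal E$. There $d_p$ is bounded below and $\bb$ is summable. We claim that, for some $\rho_0>0$ and all $\rho\le\rho_0$,
\begin{equation}\label{spread}
w>0\ \text{ on }\overline B_{3\rho/4}(y)\times\{s-\rho^2\}\quad\Longrightarrow\quad w>0\ \text{ on }\overline B_{9\rho/10}(y)\times\{s\}.
\end{equation}

Let $z$ solve $\cM_0z=0$ in $\cA=Q_\rho(y;s)$ with the standard data. By \cite[Theorem 3.3]{AN19}, $|Dz|\le C_1/\rho$ for small $\rho$. The H\"older estimate near the initial time and the Harnack inequality give $z\ge1/C$ on $\overline B_{9\rho/10}(y)\times\{s\}$.

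By (\ref{green}), the Green potentials $W_j$ of $\min\{|\bb|,j\}$ in $\cA$ satisfy $|DW_j|\le C(\sigma)\omega_p^-(2\rho)$. By the equation, the functions $t\mapsto\int W_j\psi\,dx$ are equicontinuous for each test function $\psi$. Together these facts make $W_j$ equicontinuous. Their limit $W$ is continuous, vanishes on $\partial'\cA$, obeys the same gradient bound, and solves $\cM_0W=|\bb|$. So for small $\rho$ the function $v=z-2C_1W/\rho$ is positive on $\overline B_{9\rho/10}(y)\times\{s\}$, and $|Dv|\le3C_1/(2\rho)$.

Under the premise of (\ref{spread}) we can normalize $w$ so that $w\ge v$ on $\partial'\cA$. Suppose that $w-v$ has a negative minimum in $\overline\cA$, and take a minimum point with the least $t$. At this point $|Dw|\le3C_1/(2\rho)$. Hence, in a small cylinder with the top center at this point,
$$
\cM_0(w-v)\ge(2C_1/\rho-|Dw|)\,|\bb|\ge0 .
$$
By the weak Harnack inequality for $\cM_0$ \cite{T68}, the minimum is also attained earlier, a contradiction. Thus $w\ge v$, and (\ref{spread}) follows.

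Now let $w(y;s)>0$. Put $\rho_j=(5/6)^j\rho$ and $t_j=s+\frac{25}{11}\rho_j^2$. Then $t_j+\rho_j^2=t_{j-1}$ and $\frac9{10}\rho_j=\frac34\rho_{j-1}$. By continuity, $w>0$ on $\overline B_{3\rho_j/4}(y)\times\{t_j\}$ for large $j$, and by (\ref{spread}) this holds down to $j=0$. Consequently, $w(x;t)>0$ whenever $9|x-y|^2\le t-s\le\rho_0^2$.

Finally, replace the curve by a nearby rising polygonal line with the same ends. Consecutive points of a fine enough subdivision of this line satisfy the last inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pkato}]
Let $u(0;0)=0$. By Lemma \ref{smp}, $u>0$ along some rising curve in $Q$ which tends to the origin. Since $Q$ is locally an epigraph, all points of $Q\cap\{t<0\}$ close to the origin can be reached from this curve by rising curves. So $u>0$ at these points.

Flatten the paraboloid $x_n=\mathcal P$, and let $\cA=Q_\rho(\rho e_n;0)$. The hypotheses on $A$ and $\omega_p^-$ are preserved \cite[Lemma 3.2]{AN19}. For small $\rho$ the equation $\cM v=0$ in $\cA$ with the standard data has a solution with $v,Dv\in\mathcal C(\overline\cA)$ and $D_nv(0;0)>0$. This is shown in \cite[Theorem 3.5 and the proof of Theorem 3.1]{AN19} using only $\omega_p^-$.

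For small $\tau>0$ we have $u\ge\tau v$ on $\partial'\cA$. Suppose that the minimum $\mu$ of $u-\tau v$ over $\overline\cA\cap\{t\le T\}$ is negative for some $T<0$. Then $w=u-\tau v-\mu$ is positive near the base of $\cA$ and vanishes at a later interior point, contrary to Lemma \ref{smp}. Hence $u\ge\tau v$ in $\overline\cA$, and $D_nu(0;0)\ge\tau D_nv(0;0)>0$.
\end{proof}

\section{Some sufficient conditions for (\ref{S})--(\ref{B}), and the sharpness of (\ref{S})}

Let $(f)_r$ denote the mean of $f$ over $B_r^+$ in the elliptic case and over $Q_r^+$ in the parabolic case.

\begin{lemma}\label{suff}
If
\begin{equation}\label{dmo}
\int_0^1\big(|A-M_r|+x_n|b^n|+x_n^2|\bb|^2\big)_r\,\frac{dr}r<\infty,
\end{equation}
then (\ref{S}) holds and $\Lambda$ is bounded. In particular, in the elliptic case under (\ref{dmo}) and (\ref{F}) the BPP is equivalent to (\ref{W}).
\end{lemma}

\begin{proof}
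We have $|A-M_r|^2\le C|A-M_r|$. The inner integral in the definition of $\Lambda$ is at most $C(|A-M_s|+x_n|b^n|)_s$ in absolute value.
\end{proof}

For example, $A$ may be equal to $I$ outside a measurable set $S$ with $\int_S|x|^{-n}dx<\infty$, and arbitrary on $S$. The set $S$ can be open and dense.

The part of (\ref{dmo}) concerning $\bb$ holds if $[x_n\bb]_r\le C\sigma(r)$ with $\sigma\in\mathcal D$. For a flat boundary this covers the four classes of drifts listed in \cite[Section 4]{AN19}. Indeed, it follows from $|\bb|\le\sigma(x_n)/x_n$, and, by the H\"older inequality, from $\|\bb\|_{L^n(B_r^+)}\le\sigma(r)$ or $\|\bb\|_{L^{n+1}(Q_r^+)}\le\sigma(r)r^{1/(n+1)}$.

With $M_r=(A)_r$, the part concerning $A$ is Dini mean oscillation at the origin alone. It survives the flattening of a Lipschitz graph whose gradient has the same property. So, for operators (\ref{L}), Theorem \ref{main} and Remark \ref{point} include the BPP of \cite{RSS23} and \cite{DJV24} at any given boundary point.

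Flattening the paraboloid (\ref{parab}) changes $A$ by $O(\sigma(\varrho))$ and adds the drift $-\partial_t\mathcal P\,e_n$. Since $|\partial_t\mathcal P|\le C\sigma(\varrho)/\varrho$ and $n\ge2$, we have $[x_n\partial_t\mathcal P]_r\le C\sigma(2r)$. Thus both new terms satisfy (\ref{dmo}), and Theorem \ref{par} can be used in domains containing such a paraboloid.

\begin{lemma}
Let $\Omega\supset\{x\in B_1:x_n>F(x')\}$, where $F\ge0$ is Lipschitz and $\int_{|x'|<1}F(x')|x'|^{-n}dx'<\infty$. Then (\ref{W}) holds. In particular, it holds for $F=|x'|\sigma(|x'|)$ with $\sigma\in\mathcal D$.
\end{lemma}

\begin{proof}
The function $h=\min\{x_n,2(x_n-F)_+\}$ belongs to $H_r$, and $Dh=e_n$ for $x_n>2F$. Hence $\kappa^2(r)\le C(F)\,r^{-n}\int_{|x'|<r}F\,dx'$. It remains to integrate in $r$.
\end{proof}

Finally, beyond the square Dini range the function $\Lambda$ no longer decides the BPP.

\begin{thm}\label{sharp}
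Let $\sigma$ be continuous and increasing on $[0,1]$, with $\sigma(0)=0$ and $\int_0^1\sigma^2\,dr/r=\infty$. Let $\Omega=B_1^+$, $\bb=0$ and $M_r\equiv I$. There is a continuous elliptic matrix $A$ with $|A(x)-I|\le\sigma(|x|)$ such that $\Lambda$ is bounded, but $\cL u=0$ has a solution $u\in\mathcal C^1(\overline\Omega)$, positive in $\Omega$, with $u(0)=0$ and $Du(0)=0$.
\end{thm}

\begin{proof}
We use matrices of Gilbarg--Serrin type \cite{GS56}. For a small continuous function $a=a(|x|)$ with $a(0)=0$ put
$$
A=p\,\frac{x\otimes x}{|x|^2}+q\Big(I-\frac{x\otimes x}{|x|^2}\Big),\qquad p=\frac1{1+a},\quad q=1+\frac a{n-1}.
$$
Separation of variables shows that $u=x_n\exp\big(-\int_{|x|}^1a\,ds/s\big)$ solves $\cL u=0$. Integrating (\ref{LamI}) over half-spheres, we find that, up to a bounded term,
$$
\Lambda(r)=\int_r^1f(a)\,\frac{ds}s,\qquad f(a)=\frac{n-1}n\,(q-p)=a-\frac{n-1}n\cdot\frac{a^2}{1+a}.
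$$
Define $a$ by $f(a(r))=\tau\sigma(r)\sin\log r$ with a small $\tau>0$. Then $|A-I|\le\sigma$, and $\Lambda$ is bounded by the Dirichlet test. Since $\sigma$ is monotone, $\int_0^1a^2\,dr/r=\infty$. Therefore $\int_r^1a\,ds/s\to+\infty$ as $r\to0$, and $Du(x)\to0$ as $x\to0$.
\end{proof}

\end{document}
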